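\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,boxedminipage}

\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\IDCS}{{\sc Induced Disjoint Connected Subgraphs}}
\newcommand{\IDCSl}{{\sc Induced Disjoint Connected $\ell$-Subgraphs}}
\newcommand{\kIDCS}{{\sc $k$-Induced Disjoint Connected Subgraphs}}

\title{Induced Disjoint Connected Subgraphs for $H$-Free Graphs: Short Proofs via Nested Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Induced Disjoint Connected Subgraphs via Nested Lists}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a graph with $k$ sets of terminals, \IDCS\ asks for $k$ connected subgraphs, one containing each terminal set, such that no two of them share a vertex or are joined by an edge. Martin, Paulusma, Smith and van Leeuwen classified this problem on $H$-free graphs for terminal sets of bounded size. Their polynomial-time algorithm uses the 57-page solution of {\sc Independent Set} on $P_6$-free graphs. We give a short, self-contained proof of their theorem in which one deletion rule and a greedy choice take the place of that algorithm. The same idea gives short proofs of their two classifications for terminal sets of arbitrary size. It also settles the case $H=P_6$, which they left open.
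\end{abstract}

\section{Introduction}\label{s-intro}

In {\sc Disjoint Paths} we must link $k$ given pairs of vertices by pairwise vertex-disjoint paths. In {\sc Disjoint Connected Subgraphs} the pairs become sets and the paths become connected subgraphs. The {\it induced} versions of these problems also forbid edges between different paths or subgraphs. Martin, Paulusma, Smith and van Leeuwen~\cite{MPSV} studied the induced versions on {\it $H$-free} graphs, which are the graphs with no induced subgraph isomorphic to a fixed graph~$H$.

\medskip\noindent
{\bf Our Focus.} The central algorithm of~\cite{MPSV} lists candidate subgraphs and then looks for an independent set in their conflict graph. This discards a useful fact: each candidate contains a terminal that the candidates for the other terminal sets stay away from. Such terminals extend a chain of conflicts by one vertex at each end. We show that in a $P_6$-free graph this leaves so little room that a greedy algorithm succeeds.

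\medskip\noindent
{\bf Terminology.} A set $U$ of vertices of a graph $G$ is {\it connected} if the subgraph $G[U]$ that it induces is connected. Two vertex sets {\it touch} if they intersect or are joined by an edge; we use this word for single vertices as well.

\begin{center}
\begin{boxedminipage}{\textwidth}
\IDCS\\[2pt]
\begin{tabular}{rp{0.8\textwidth}}
{\it Instance:} & a graph $G$ and a family $\cZ=\{Z_1,\ldots,Z_k\}$ of pairwise disjoint, non-empty subsets of $V(G)$.\\
{\it Question:} & are there connected sets $D_1\supseteq Z_1,\ldots,D_k\supseteq Z_k$, no two of which touch?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
The $Z_i$ are the {\it terminal sets}, their elements are {\it terminals}, and $(D_1,\ldots,D_k)$ is a {\it solution}. Fixing $\ell=\max_i|Z_i|$ gives \IDCSl, and the case of terminal pairs is {\sc Induced Disjoint Paths}. Fixing $k$ instead gives \kIDCS.

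We denote the $r$-vertex path by $P_r$, disjoint union by $+$, and $s$ disjoint copies of $F$ by $sF$. The notation $F\ssi G$ means that $G$ has an induced copy of $F$. A graph whose components are all paths is a {\it linear forest}.

\subsection{Known Results}

{\sc Induced Disjoint Paths} is \NP-complete already for two pairs~\cite{Bi91,Fe89}. Theorems~\ref{t-ell}--\ref{t-k} below are due to Martin et al.~\cite{MPSV}, except for the cases $H=sP_1+P_6$ of Theorem~\ref{t-all}. Their proof of Theorem~\ref{t-ell} uses three outside results. The first says that passing to the so-called blob graph preserves $H$-freeness when $H$ is a linear forest~\cite{GLPPR21,PPR22}. The second is the polynomial-time algorithm of Grzesik et al.~\cite{GKPP22} for {\sc Independent Set} on $P_6$-free graphs. The third is the quasipolynomial-time algorithm for {\sc Independent Set} on $P_r$-free graphs, found by Gartland and Lokshtanov~\cite{GL20} and simplified by Pilipczuk, Pilipczuk and Rz\k{a}\.{z}ewski~\cite{PPR21}. Their proofs of the other two theorems add a case analysis based on a theorem of Camby and Schaudt~\cite{CS16} on connected dominating sets.

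\subsection{Our Results}

Our main purpose is a short proof of the following theorem.

\begin{theorem}\label{t-ell}
Fix $\ell\geq 2$ and a graph $H$. On $H$-free graphs, \IDCSl\ is \NP-complete if $H$ is not a linear forest. If $H$ is a linear forest, then it can be solved in quasipolynomial time, and in polynomial time when $H\ssi sP_3+P_6$ for some $s\geq 0$.
\end{theorem}

\noindent
The method extends to terminal sets of arbitrary size.

\begin{theorem}\label{t-all}
Fix a graph $H$. On $H$-free graphs, \IDCS\ can be solved in polynomial time when $H\ssi sP_1+P_6$ or $H\ssi sP_1+P_3+P_4$ for some $s\geq 0$. For every other $H$ it is \NP-complete.
\end{theorem}

\begin{theorem}\label{t-k}
Fix $k\geq 2$ and a graph $H$. On $H$-free graphs, \kIDCS\ can be solved in polynomial time when $H\ssi sP_1+P_6$ or $H\ssi sP_1+2P_4$ for some $s\geq 0$. For every other $H$ it is \NP-complete.
\end{theorem}

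\noindent
{\bf Comparison.} We use no blob graphs, no algorithm for {\sc Independent Set} and no theorem on dominating sets. All that we quote without proof is the \NP-completeness of the problems we reduce from. The main saving is in the polynomial part of Theorem~\ref{t-ell}, where the one-paragraph Lemma~\ref{l-nested} replaces the 57 pages of~\cite{GKPP22}. That lemma is known in constraint satisfaction; what is new is that it applies here. A second application gives the cases $H=sP_1+P_6$ of Theorem~\ref{t-all}, which to our knowledge had remained open.

We claim no new idea for the quasipolynomial part, where we run the argument of~\cite{PPR21} directly on the input graph. The hardness reductions are essentially those of~\cite{MPSV}, merged from six lemmas into two.

\medskip\noindent
{\bf Paper Outline.} Section~\ref{s-pre} has the basic tools, Section~\ref{s-alg} the algorithms and Section~\ref{s-np} the reductions. We assemble the theorems in Section~\ref{s-proofs} and pose two questions in Section~\ref{s-future}. For Theorem~\ref{t-ell} alone, Sections~\ref{s-handles}, \ref{s-more} and~\ref{s-forest} can be skipped.

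\section{Preliminaries}\label{s-pre}

Let $(G,\cZ)$ be an instance and $n=|V(G)|$. For $U\subseteq V(G)$, let $N[U]$ be the set of vertices that touch $U$, and let $N(U)=N[U]\setminus U$. We identify components with their vertex sets. If $H$ is a linear forest, then $H\ssi P_r$ for $r=2|V(H)|$, so every $H$-free graph is $P_r$-free. When a linear forest $H$ is forbidden, $r$ denotes this constant unless stated otherwise.

An {\it $i$-connector} is a connected set that contains $Z_i$ and touches no other terminal set. It is {\it minimal} if none of its proper subsets is an $i$-connector. A solution is a choice of one $i$-connector for each $i$ such that no two touch. Every yes-instance has a {\it minimal solution}, meaning one made of minimal connectors.

\begin{lemma}\label{l-size}
In a $P_r$-free graph, a minimal $i$-connector $D$ has at most $r|Z_i|$ vertices.
\end{lemma}

\begin{proof}
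As in~\cite{MPSV}, take shortest paths in $G[D]$ from one vertex of $Z_i$ to each vertex of $Z_i$. They are induced, so each has fewer than $r$ vertices. Their union is an $i$-connector and hence equals $D$. \qed
\end{proof}

To {\it commit} to an $i$-connector $D$ is to pass to $(G-N[D],\cZ\setminus\{Z_i\})$. This is a yes-instance exactly when $(G,\cZ)$ has a solution with $D_i=D$.

If two terminal sets touch, then the answer is no. Otherwise, a connected terminal set $Z_i$ is the only minimal $i$-connector, and we can commit to it. So we may assume, whenever convenient, that the instance is {\it reduced}: no two terminal sets touch and none is connected. In a reduced instance no connector is a clique, so {\it every connector contains an induced $P_3$}. Instances with $k\leq 1$ need only a connectivity test.

We now come to our main tool. Let $L_1,\ldots,L_k$ be disjoint finite sets, called {\it lists}, with a symmetric {\it compatibility} relation between elements of different lists. For an element $a\notin L_h$, let $L_h(a)$ be the set of elements of $L_h$ compatible with $a$. We call the lists {\it nested} if, for all distinct $h,i,j$ and all compatible $a\in L_i$ and $b\in L_j$,
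\[
L_h(a)\subseteq L_h(b)\quad\text{or}\quad L_h(b)\subseteq L_h(a).
\]
This is the broken-triangle property of Cooper, Jeavons and Salamon~\cite{CJS10}, required for every ordering of the lists. The next lemma is a special case of their result.

\begin{lemma}\label{l-nested}
Given nested lists and their compatibility relation, we can decide in polynomial time if there are pairwise compatible elements $a_1\in L_1,\ldots,a_k\in L_k$.
\end{lemma}

\begin{proof}
As long as $L_h(a)=\emptyset$ for some $h$ and some $a\notin L_h$, delete $a$. This keeps the lists nested and does not change the answer. If some list ends up empty, then the answer is no. Otherwise it is yes. Indeed, take any $a_1\in L_1$, and suppose that pairwise compatible $a_1,\ldots,a_{h-1}$ have been chosen. The sets $L_h(a_1),\ldots,L_h(a_{h-1})$ are non-empty and form a chain under inclusion. Take $a_h$ from the smallest one. \qed
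\end{proof}

\section{Algorithms}\label{s-alg}

\subsection{Using Nested Lists}\label{s-lists}

\begin{lemma}\label{l-sp3p6}
For all $\ell\geq 2$ and $s\geq 0$, instances with terminal sets of size at most $\ell$ can be solved in polynomial time on $(sP_3+P_6)$-free graphs.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $s=0$. Let $L_i$ consist of the $i$-connectors of size at most $6\ell$, and call two connectors compatible if they do not touch. These lists have polynomial size. By Lemmas~\ref{l-size} and~\ref{l-nested} it suffices to show that they are nested.

Suppose not. Then there are distinct $h,i,j$, non-touching $A\in L_i$ and $B\in L_j$, and $C,D\in L_h$ such that $C$ touches $A$ but not $B$, while $D$ touches $B$ but not $A$. As $C$ and $D$ both contain $Z_h$, the set $U=A\cup C\cup D\cup B$ is connected. No vertex of $U$ touches both $A$ and $B$, so $A$ and $B$ are at distance at least~$3$ in $G[U]$. Take a shortest path from $Z_i$ to $Z_j$ in $G[U]$. Its second vertex is in $A$, because none of $B,C,D$ touches $Z_i$. Likewise, its penultimate vertex is in $B$. So this induced path has at least $1+3+1$ edges, contradicting $P_6$-freeness.

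For $s\geq 1$ we follow~\cite{MPSV}. Reduce the instance, and try committing to each $1$-connector of size at most $r\ell$. By Lemma~\ref{l-size} these polynomially many options suffice. Each connector contains an induced $P_3$, so the remaining graph is $((s-1)P_3+P_6)$-free and the induction hypothesis applies. \qed
\end{proof}

\subsection{Forbidding a Longer Path}\label{s-quasi}

The next lemma is the path argument of Gy\'arf\'as~\cite{Gy87}. The potential function that follows it comes from~\cite{PPR21}.

\begin{lemma}\label{l-gyarfas}
A connected $P_r$-free graph $F$ on $m$ vertices has a set $X$ of fewer than $r$ vertices such that each component of $F-N[X]$ has at most $m/2$ vertices.
\end{lemma}

\begin{proof}
Start with $C_0=V(F)$ and any vertex $x_1$. Suppose that $x_1\cdots x_j$ is an induced path and that $x_j$ touches a component $C_{j-1}$ of $F-N[\{x_1,\ldots,x_{j-1}\}]$ with more than $m/2$ vertices. If $X=\{x_1,\ldots,x_j\}$ is not as required, then $F-N[X]$ has a component $C_j$ with more than $m/2$ vertices. It meets $C_{j-1}$ and does not touch $x_j$, so it is a proper subset of $C_{j-1}$. Hence some $x_{j+1}\in C_{j-1}\setminus C_j$ has a neighbour in $C_j$. This vertex lies in $N(X)$ and touches none of $x_1,\ldots,x_{j-1}$, so it extends the induced path. The process stops before the path has $r$ vertices. \qed
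\end{proof}

\begin{lemma}\label{l-quasi}
For all $\ell,r\geq 2$, instances with terminal sets of size at most $\ell$ can be solved in $n^{O(\log^2n)}$ time on $P_r$-free graphs.
\end{lemma}

\begin{proof}
Assume $n\geq 2$. For an induced subgraph $F$ of $G$, let $p_F(u,w)$ be the number of induced paths from $u$ to $w$ in $F$, where $p_F(u,u)=1$. Put
\[
\Phi(F)=\sum_{(u,w)\in V(F)^2}\ln\bigl(1+p_F(u,w)\bigr).
\]
Induced paths have fewer than $r$ vertices, so $\Phi(F)$ can be evaluated in polynomial time and $0\leq\Phi(F)\leq rn^2\ln n$. Deleting vertices increases no term of $\Phi$.

We claim that if $F$ has a component $C$ with $|C|>n/2$, then
\begin{equation}\label{e-drop}
\Phi(F-N[v])\leq\Phi(F)-\frac{n^2}{16r^2}\quad\text{for some } v\in V(F).
\end{equation}
Take $X$ from Lemma~\ref{l-gyarfas} for $F[C]$. For at least $|C|^2/2>n^2/8$ pairs $(u,w)\in C^2$, every path from $u$ to $w$ in $F$ meets $N[X]$. For each such pair there is a $v\in X$ such that $N[v]$ meets at least a $1/r$ fraction of the $p=p_F(u,w)\geq 1$ induced paths. One vertex $v$ serves at least $n^2/(8r)$ pairs. For each of them, deleting $N[v]$ lowers $1+p$ by at least $p/r\geq(1+p)/(2r)$, and so lowers $\ln(1+p)$ by at least $1/(2r)$. This proves~(\ref{e-drop}).

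The algorithm starts with $F=G$. While $F$ has a component with more than $n/2$ vertices, it picks $v$ minimizing $\Phi(F-N[v])$ and branches. It either deletes $v$, provided $v$ is not a terminal, or commits to one of the at most $n^{r\ell}$ connectors of size at most $r\ell$ that contain $v$. By Lemma~\ref{l-size} this covers every minimal solution. Once all components have at most $n/2$ vertices, it rejects the branch if a terminal set meets two components, and otherwise solves each component recursively.

Before the recursive calls, a branch takes at most $n$ steps. By~(\ref{e-drop}), at most $16r^3\ln n$ of them are commitments. The branch is determined by when these occur and which connectors they use, so there are $n^{O(\log n)}$ branches. The running time therefore satisfies $t(n)\leq n^{O(\log n)}\,t(\lfloor n/2\rfloor)$, which gives the bound. \qed
\end{proof}

\subsection{Terminal Sets of Arbitrary Size}\label{s-handles}

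When $\ell$ is unbounded there are too many connectors to list, so we list only a small part of each. In the rest of Section~\ref{s-alg}, instances are reduced and $T=Z_1\cup\cdots\cup Z_k$.

A {\it handle} of $Z_i$ is a pair $(K,x)$, where $K$ is a component of $G[Z_i]$ and $x\in N(K)$. We call $x$ its {\it tip}; note that $x\notin T$. There are at most $n^2$ handles. The handle is {\it pendant} in a set $U$ if $K\subseteq U$ and $N(K)\cap U=\{x\}$. Let $\tau(U)$ be the number of distinct tips of handles pendant in $U$. Pendant handles correspond to the private neighbours used in~\cite{MPSV}, where the counting in part~(ii) below also appears.

\begin{lemma}\label{l-tips}
\begin{enumerate}
\item[(i)] If $G$ is $P_r$-free and $D$ is a minimal connector, then $1\leq|D\setminus T|\leq r\tau(D)$.
\item[(ii)] If $\tau(U)\geq s+t$ and $P_t\ssi G[U]$, then $sP_1+P_t\ssi G[U]$.
\end{enumerate}
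\end{lemma}

\begin{proof}
(i) The lower bound holds because no terminal set is connected. For the upper bound we work in $G[D]$ and fix a terminal $z\in D$. Let $y\in D\setminus T$. Among the non-terminals all of whose paths to $z$ contain $y$, such as $y$ itself, let $x$ be farthest from $z$. By minimality, $G[D]-x$ has a component $K$ not containing $z$. The vertices of $K$ are farther from $z$ than $x$ is, and all their paths to $z$ contain $x$ and hence $y$. So they are terminals, and $(K,x)$ is a handle pendant in $D$. Thus, if we fix a shortest path to $z$ from each of the $\tau(D)$ tips, then these paths cover $D\setminus T$. Each has fewer than $r$ vertices.

(ii) Take $s+t$ handles $(K,x)$ that are pendant in $U$ and have distinct tips. The sets $K$ are distinct components of $G[T]$, and the sets $K\cup\{x\}$ are pairwise disjoint. An induced $P_t$ in $G[U]$ is disjoint from at least $s$ of the latter, and then does not touch the corresponding sets $K$. Add one vertex from each of $s$ such sets~$K$. \qed
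\end{proof}

\begin{lemma}\label{l-p6}
\IDCS\ can be solved in polynomial time on $P_6$-free graphs.
\end{lemma}

\begin{proof}
Assume $k\geq 2$. Let $L_i$ be the set of handles of $Z_i$. For $a\in L_i$, an {\it $a$-connector} is an $i$-connector in which $a$ is pendant. For $i\neq j$, call $a=(K,x)\in L_i$ and $b=(K',y)\in L_j$ compatible if some $a$-connector does not touch $y$ and some $b$-connector does not touch $x$. This can be tested in polynomial time: the first condition says that $Z_i\cup\{x\}$ lies in one component of
\[
G-\bigl(N[T\setminus Z_i]\cup (N(K)\setminus\{x\})\cup N[y]\bigr),
\]
and the second is symmetric.

Suppose that $a$ and $b$ are compatible. Let $W_{ab}$ be the union of all those $a$-connectors, $b$-connectors and $h$-connectors with $h\notin\{i,j\}$ that touch at most one of $x$ and $y$. By compatibility, $W_{ab}$ contains $K\cup\{x\}$ and $K'\cup\{y\}$. We claim that
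\begin{equation}\label{e-sep}
x\text{ and }y\text{ lie in different components of }G[W_{ab}].
\end{equation}
Otherwise, take a shortest path from $K$ to $K'$ in $G[W_{ab}]$. Both $a$ and $b$ are pendant in $W_{ab}$, so its second vertex is $x$ and its penultimate vertex is $y$. No vertex of $W_{ab}$ touches both $x$ and $y$. Hence the path has at least $1+3+1$ edges, contradicting $P_6$-freeness.

By Lemma~\ref{l-nested}, it remains to prove two claims.

\medskip\noindent
{\bf Claim 1.} {\it The lists are nested.}

\smallskip\noindent
Let $a,b$ be as above and $h\notin\{i,j\}$. Suppose that $c\in L_h(b)\setminus L_h(a)$ and $d\in L_h(a)\setminus L_h(b)$. As $a$ and $c$ are compatible with $b$, there are an $a$-connector $A$ and a $c$-connector $C$ that do not touch $y$. As $b$ and $d$ are compatible with $a$, there are a $b$-connector $B$ and a $d$-connector $D$ that do not touch $x$. All four lie in $W_{ab}$. Now $A$ touches $C$, or else they would show that $a$ and $c$ are compatible. Likewise $B$ touches $D$. As $C$ and $D$ share $Z_h$, the set $A\cup C\cup D\cup B$ is connected, contradicting~(\ref{e-sep}).

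\medskip\noindent
{\bf Claim 2.} {\it There is a solution if and only if there are pairwise compatible handles $a_1\in L_1,\ldots,a_k\in L_k$.}

\smallskip\noindent
By Lemma~\ref{l-tips}(i), we can pick a pendant handle in each connector of a minimal solution. The solution itself shows that these handles are pairwise compatible.

Conversely, let $a_1,\ldots,a_k$ be pairwise compatible, with tips $x_1,\ldots,x_k$. Fix $h$. For $i\neq h$, the family $\cD_i$ of $a_h$-connectors that do not touch $x_i$ is non-empty. These families form a chain. Indeed, if $C\in\cD_j\setminus\cD_i$ and $D\in\cD_i\setminus\cD_j$, then $\{x_i\}\cup C\cup D\cup\{x_j\}$ is a connected subset of $W_{a_ia_j}$, contradicting~(\ref{e-sep}). Take $D_h$ from the smallest family, so that $D_h$ touches no $x_i$ with $i\neq h$. Do this for every $h$. For $i\neq j$, the sets $D_i\ni x_i$ and $D_j\ni x_j$ are connected subsets of $W_{a_ia_j}$, so by~(\ref{e-sep}) they do not touch. Hence $(D_1,\ldots,D_k)$ is a solution. \qed
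\end{proof}

\subsection{Two Applications of Lemma~\ref{l-tips}}\label{s-more}

\begin{lemma}\label{l-sp1p6}
For every $s\geq 0$, \IDCS\ can be solved in polynomial time on $(sP_1+P_6)$-free graphs.
\end{lemma}

\begin{proof}
We first search by brute force for a solution with at most $r(s+5)$ non-terminals. Next, for every choice of $s+6$ handles $(K,x)$, we delete all the sets $N(K)\setminus\{x\}$, and apply Lemma~\ref{l-p6} if the resulting graph $G'$ is $P_6$-free. We answer yes if any of these attempts succeeds. A solution in $G'$ is also one in $G$, so such an answer is correct.

Conversely, let $U$ be the union of the connectors of a minimal solution. A handle pendant in one of them is pendant in $U$, so $|U\setminus T|\leq r\tau(U)$ by Lemma~\ref{l-tips}(i). If the brute-force search fails, then $\tau(U)\geq s+6$. Choose $s+6$ handles pendant in $U$ with distinct tips. For this choice $U\subseteq V(G')$, and the handles are pendant in $V(G')$. By Lemma~\ref{l-tips}(ii), $G'$ is $P_6$-free, so this attempt succeeds. \qed
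\end{proof}

\begin{lemma}\label{l-p4}
For every $s\geq 0$, \IDCS\ can be solved in polynomial time on $(sP_1+P_3+P_4)$-free graphs and, if $k$ is fixed, on $(sP_1+2P_4)$-free graphs.
\end{lemma}

\begin{proof}
Call a connector {\it small} if it has at most $r(s+3)$ non-terminals. There are polynomially many small connectors. A minimal connector $D$ that is not small has $\tau(D)\geq s+4$ by Lemma~\ref{l-tips}(i). If $(K,x)$ and $(K',y)$ are pendant in $D$ and $x\neq y$, then a shortest path from $K$ to $K'$ in $G[D]$ has at least four vertices. So $sP_1+P_4\ssi G[D]$ by Lemma~\ref{l-tips}(ii).

Assume $k\geq 2$ and consider a minimal solution $(D_1,\ldots,D_k)$. If $G$ is $(sP_1+P_3+P_4)$-free, then $D_1$ is small, because $D_2$ contains an induced $P_3$. We try committing to each small $1$-connector. The remaining graph is $(sP_1+P_4)$-free, so Lemma~\ref{l-sp1p6} applies.

If $G$ is $(sP_1+2P_4)$-free, then all but at most one of the $D_i$ are small. For fixed $k$ we try every way of committing to small connectors for $k-1$ of the terminal sets, and finish with a connectivity test. \qed
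\end{proof}

\section{NP-Completeness Results}\label{s-np}

All our problems belong to \NP, so we only prove hardness.

\subsection{Cycles and Claws}\label{s-cycles}

{\sc Disjoint Connected Subgraphs} has the same input as our problem, but only requires the connected sets to be pairwise disjoint. It is \NP-complete when all terminal sets have size~$2$~\cite{Ka75,Ly75}, and also when $k=2$~\cite{HPW09}. As in~\cite{MPSV}, we transfer this by subdividing edges and by the line graph idea of Fiala et al.~\cite{FKLP12}.

\begin{lemma}\label{l-nonlinear}
Let $H$ be a graph that is not a linear forest, and let $k,\ell\geq 2$. Both \IDCSl\ and \kIDCS\ are \NP-complete on $H$-free graphs.
\end{lemma}

\begin{proof}
Let $g=|V(H)|\geq 3$. Then $H$ has a cycle of length at most $g$ or an induced claw $K_{1,3}$. Let $(G,\cZ)$ be an instance of {\sc Disjoint Connected Subgraphs}, and subdivide every edge of $G$ exactly $g$ times. If $H$ has a cycle, put $Q_v=\{v\}$ for each $v\in V(G)$. Otherwise let $Q_v$ consist of $v$ and its new neighbours, and make $Q_v$ a clique. Call the resulting graph $G'$. In the first case $G'$ has no cycle of length at most $g$. In the second, every neighbourhood is covered by two cliques, so $G'$ is claw-free. Either way $G'$ is $H$-free.

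Let $S_i\supseteq Z_i$ be pairwise disjoint connected sets in $G$. Let $D_i$ consist of $S_i$ and the vertices subdividing the edges of $G[S_i]$. Then $D_i$ is connected, and it meets $Q_v$ or a subdivided edge at $v$ in a new vertex only if $v\in S_i$. So the $D_i$ form a solution for $(G',\cZ)$.

Conversely, given a solution for $(G',\cZ)$, put $S_i=\{v\mid D_i\cap Q_v\neq\emptyset\}\supseteq Z_i$. These sets are pairwise disjoint, as each $Q_v$ is a clique. They are connected in $G$, as a path of $G'$ can visit two different cliques $Q_u$ and $Q_v$ in succession only if $uv\in E(G)$.

This settles $\ell=2$ and $k=2$. For larger $\ell$, add a component $P_\ell$ whose vertices form a new terminal set. For larger $k$, add $k-2$ isolated vertices, each a terminal set. Neither step creates a cycle or a claw. \qed
\end{proof}

\subsection{Linear Forests}\label{s-forest}

In {\sc Set Splitting} we are given a family $\cC$ of subsets of a finite set $X$, and must colour $X$ red and blue so that each $C\in\cC$ contains both colours. This problem is \NP-complete~\cite{Lo73}. Both gadgets below are adapted from~\cite{MPSV}.

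\begin{lemma}\label{l-linear}
\begin{enumerate}
\item[(i)] For every $k\geq 2$, \kIDCS\ is \NP-complete on graphs that are both $3P_2$-free and $P_7$-free.
\item[(ii)] \IDCS\ is \NP-complete on $2P_4$-free graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an instance $(X,\cC)$ with $|\cC|\geq 2$. Make $X$ a clique. For each $C\in\cC$ add a vertex $z_C$ adjacent to the elements of $C$, and let $Z_1=\{z_C\mid C\in\cC\}$.

For (i), add a second copy of this graph, with clique $X'$ and terminal set $Z_2=\{z'_C\mid C\in\cC\}$, and join each $v\in X$ to its copy. Every edge meets one of the cliques $X$ and $X'$, so the graph is $3P_2$-free. The neighbourhood of each terminal is a clique, so the inner vertices of an induced path lie in $X\cup X'$. There are thus at most four of them, and the graph is $P_7$-free.

For (ii), instead add for each $C\in\cC$ a terminal set $\{z'_C,z''_C\}$ and, for each $v\in C$, a new copy of $v$ adjacent to exactly $v$, $z'_C$ and $z''_C$. Deleting $X$ leaves isolated vertices and complete bipartite graphs. So every induced $P_4$ meets the clique $X$, and the graph is $2P_4$-free.

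One argument shows that both reductions are correct. Given a valid colouring, add the red elements of $X$ to $Z_1$, and add to every other terminal set those of its neighbours that are copies of blue elements. This yields a solution. Given a solution, colour $v\in X$ red exactly when $v\in D_1$. Every terminal has a neighbour in its own connector. For $z_C$ this neighbour is a red element of $C$. For $z'_C$ it is a copy of some $v\in C$, and then $v\notin D_1$, so $v$ is blue.

For $k>2$ in (i), add $k-2$ isolated vertices, each a terminal set. \qed
\end{proof}

\section{The Proofs of Theorems~\ref{t-ell}--\ref{t-k}}\label{s-proofs}

\noindent
{\bf Proof of Theorem~\ref{t-ell}.}
Lemma~\ref{l-nonlinear} gives hardness when $H$ is not a linear forest. For a linear forest $H$, Lemma~\ref{l-quasi} with $r=2|V(H)|$ gives quasipolynomial time. Lemma~\ref{l-sp3p6} gives polynomial time when $H\ssi sP_3+P_6$. \qed

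\medskip\noindent
{\bf Proof of Theorems~\ref{t-all} and~\ref{t-k}.}
By Lemmas~\ref{l-nonlinear} and~\ref{l-linear}(i), both problems are \NP-complete if $H$ is not a linear forest or has an induced $3P_2$ or $P_7$. In the remaining cases $H$ is a linear forest in which at most two components have an edge.

If at most one does, then $H\ssi sP_1+P_6$ for some $s$, and Lemma~\ref{l-sp1p6} solves both problems. If two do, then each has at most four vertices, since $3P_2\ssi P_2+P_5$. So $H\ssi sP_1+2P_4$ for some $s$, and Lemma~\ref{l-p4} completes the proof of Theorem~\ref{t-k}. Moreover, either $H\ssi sP_1+P_3+P_4$ for some $s$, or $2P_4\ssi H$. Lemmas~\ref{l-p4} and~\ref{l-linear}(ii), respectively, complete the proof of Theorem~\ref{t-all}. \qed

\section{Future Work}\label{s-future}

Theorems~\ref{t-all} and~\ref{t-k} cover every graph $H$, but it is still open whether the quasipolynomial cases of Theorem~\ref{t-ell} are polynomial. The proof of Lemma~\ref{l-sp3p6} suggests that this may be easier than the corresponding question for {\sc Independent Set}. Can a stronger deletion rule, which examines a bounded number of lists at a time, solve the case $H=P_7$? More generally, does such a rule exist for every linear forest $H$?

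\end{document}
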